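\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\sph}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\x}{\times}
\newcommand{\ox}{\otimes}
\newcommand{\In}{\subseteq}
\newcommand{\ve}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}

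\begin{document}

\title[Torus actions of nearly maximal rank]{Rationally elliptic manifolds with torus actions of nearly maximal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It is shown that a closed, rationally elliptic manifold whose torus symmetry is within a bounded amount of the maximum is, after passing to a principal torus bundle, rationally a product of $3$-spheres and a manifold of bounded dimension. The bound necessarily grows at least exponentially. Such manifolds therefore satisfy the Toral Rank Conjecture up to a bounded factor.
\end{abstract}

\maketitle

\section{Introduction}

A simply connected space $X$ is called \emph{rationally elliptic} when both $H^*(X;\Q)$ and $\pi_*(X)\ox\Q$ are finite dimensional. Galaz-Garc\'ia, Kerin and Radeschi \cite{GKR} proved that a smooth, effective action of the torus $T^k$ on a closed, rationally elliptic $n$-manifold satisfies $3k\le 2n$, and that an almost-free action satisfies $3k\le n$. The difference $2n-3k$, respectively $n-3k$, will be called the \emph{defect} of the action.

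In defect at most two, the manifolds are classified in \cite{GKR}: each is rationally a product of $3$-spheres with one of finitely many manifolds of dimension at most ten. It is also observed there that infinitely many rational homotopy types can appear once the rank drops by one. The first result shows that the product structure, unlike the finiteness, persists in every defect.

\begin{theorem}\label{T:A}
For each integer $\delta\ge 0$ there is a constant $C(\delta)$ with the following property. Let $M^n$ be a smooth, closed, simply connected, rationally elliptic manifold with a smooth action of $T^k$, and assume that either
\begin{enumerate}
\item the action is almost free and $3k\ge n-\delta$; or
\item the action is effective and $3k\ge 2n-\delta$.
\end{enumerate}
Let $P\to M$ be the principal $T^{b_2(M)}$-bundle with simply connected total space. Then $b_2(M)\le\delta$ and
\[
P\simeq_\Q N\x\prod_{i=1}^m\sph^3,
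\]
where $N$ is a smooth, closed, rationally elliptic manifold with $\dim N\le C(\delta)$. In particular, if $b_2(M)=0$, then $M$ itself splits in this way.
\end{theorem}

For each fixed defect, the rational classification of the manifolds $P$ is thereby reduced to a question in finitely many dimensions. Under stronger connectivity assumptions, the role of $\sph^3$ is taken over by a larger sphere.

\begin{theorem}\label{T:B}
For each odd integer $e\ge3$ and each integer $\delta\ge0$ there is a constant $C(e,\delta)$ with the following property. Let $M^n$ be a smooth, closed, simply connected, rationally elliptic manifold with $\pi_i(M)\ox\Q=0$ for $i<e$, on which $T^k$ acts smoothly and almost freely. Then $ek\le n$. If $ek\ge n-\delta$, then $M\simeq_\Q N\x\prod_{i=1}^m\sph^e$ for a smooth, closed, rationally elliptic manifold $N$ with $\dim N\le C(e,\delta)$.
\end{theorem}

The defect bounds the number of exceptional generators of the minimal model, so one might expect $C(\delta)$ to be linear or polynomial in $\delta$. This is far from true.

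\begin{theorem}\label{T:C}
For each positive integer $l\equiv 1\bmod 4$ there is a smooth, closed, simply connected, rationally elliptic manifold $M$, with $b_2(M)=0$ and of dimension $3\cdot 2^l+27l+3$, which admits a smooth, free action of a torus of rank $2^l$ and is not rationally homotopy equivalent to any product $N\x\sph^3$. Consequently, $C(\delta)$ grows at least exponentially in $\delta$.
\end{theorem}

Thus a free action of rank $\frac n3-O(\log n)$ is not enough to force even one factor $\sph^3$.

\bigskip
Theorem \ref{T:A} cannot be read off from the ranks of the rational homotopy groups. Counting degrees as in \cite{GKR} shows that all but boundedly many generators of the minimal model of $P$ have degree three. However, the remaining generators could twist all of these at once. For example, the elliptic model
\begin{equation}\label{E:Heis}
\wedge(x_1,\dots,x_{2m},z),\qquad dx_i=0,\quad dz=x_1x_2+\dots+x_{2m-1}x_{2m},
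\end{equation}
with $\deg x_i=3$, has the rational homotopy groups of $\sph^5\x\prod\sph^3$ but no factor $\sph^3$. The task is to show that a large torus rules out twistings of this kind, in all degrees and with a bound independent of the dimension.

This is a uniformity problem of the same type as Stillman's conjecture, which was solved by Ananyan and Hochster \cite{AH}. The proof given here follows the ultraproduct approach to that conjecture due to Erman, Sam and Snowden \cite{ESS}. In an ultraproduct, the Koszul complexes determined by the actions become a free commutative differential algebra. A dimension count, combined with a theorem of Schmidt \cite{Sch} in the form given by Cohen and Moshkovitz \cite{CM}, shows that twistings such as \eqref{E:Heis} belong to a contractible factor of this algebra. They can then be removed by a change of generators.

\bigskip
The interest in such manifolds stems largely from the Bott Conjecture, according to which closed, simply connected, non-negatively curved manifolds are rationally elliptic. Earlier structure theorems, in both the elliptic and the non-negatively curved setting, mostly concern actions that have an isotropy group of maximal or almost maximal dimension \cite{GKRW, ES, DES}, or manifolds of low dimension (see, for instance, \cite{Ba}). Amann and Zoller \cite{AZ} obtain rigidity under formality assumptions on the action together with a bound on the Betti numbers. No hypothesis of these kinds is made in Theorem \ref{T:A}.

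A second motivation is Halperin's Toral Rank Conjecture \cite{Ha2}. It predicts that $\dim H^*(M;\Q)\ge 2^{\rk(M)}$, where $\rk(M)$ is the largest rank of a torus acting almost freely on $M$. It was verified in \cite{GKR} in defect at most two, and in \cite{AZ} under formality assumptions. Its analogue in characteristic two has recently been proved by VandeBogert \cite{Va}. In characteristic zero, the natural generalisation to differential modules is false, by examples of Iyengar and Walker \cite{IW} which are built from the $2$-form in \eqref{E:Heis}.

\begin{corollary}\label{C:D}
Under the hypotheses of Theorem \ref{T:A},
\[
\dim H^*(M;\Q)\ge c(\delta)\,2^{n/3}\ge c(\delta)\,2^{\rk(M)},
\]
where $c(\delta)>0$ depends only on $\delta$.
\end{corollary}

\begin{proof}
Put $b=b_2(M)\le\delta$. Applying the Gysin sequence $b$ times gives $2^b\dim H^*(M;\Q)\ge\dim H^*(P;\Q)\ge 2^m$, while $3m\ge n+b-C(\delta)$. One may therefore take $c(\delta)=2^{-(C(\delta)+2\delta)/3}$. The second inequality holds because $3\rk(M)\le n$.
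\end{proof}

The limits of these results should be stated. The Toral Rank Conjecture itself is not proved here, even in bounded defect. The argument gives no explicit value for $C(\delta)$. It also leaves open whether $M$, rather than $P$, splits when $b_2(M)>0$. On the other hand, the splitting cannot in general be made compatible with the action; see Remark \ref{R:equiv}.

Section \ref{S:prelim} collects background material. Section \ref{S:small} translates a bound on the defect into conditions on the minimal model. The dimension count is carried out in Section \ref{S:strength} and the ultraproduct argument in Section \ref{S:limit}. Theorems \ref{T:A} and \ref{T:B} are deduced in Section \ref{S:proofs}, and Theorem \ref{T:C} is proved in Section \ref{S:examples}.

\section{Preliminaries}\label{S:prelim}

\subsection{Rational homotopy theory}

Standard references are \cite{FHT, FOT}. The free commutative graded algebra on a graded vector space $V$ is denoted by $\wedge V$. Minimal Sullivan algebras are taken over $\Q$ or $\C$ and have finitely many generators, all of degree at least two. Such an algebra is \emph{elliptic} if its cohomology is finite dimensional. In that case its \emph{formal dimension} is the top degree in which the cohomology is non-zero.

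\begin{prop}[\cite{FH, Ha1}; see {\cite[\S 32]{FHT}}]\label{P:elliptic}
Let $(\wedge U,D)$ be a minimal Sullivan algebra whose even generators have degrees $2a_1\ge\dots\ge2a_q$ and whose odd generators have degrees $2b_1-1\ge\dots\ge 2b_p-1$.
\begin{enumerate}
\item It is elliptic if and only if the components in $\wedge U^{\mathrm{even}}$ of the differentials of the odd generators generate an ideal of height $q$.
\item If it is elliptic, then $p\ge q$, $b_j\ge 2a_j$ for all $j\le q$, and the formal dimension equals
$\sum_{i=1}^p(2b_i-1)-\sum_{j=1}^q(2a_j-1)$.
\end{enumerate}
\end{prop}

The cohomology of an elliptic algebra satisfies Poincar\'e duality \cite{Ha1}. Sullivan's realisation theorem therefore takes the following form.

\begin{prop}[\cite{Su}; see {\cite[Thm.\ 3.2]{FOT}}]\label{P:realise}
An elliptic minimal Sullivan algebra over $\Q$ whose formal dimension is not divisible by four is the minimal model of a smooth, closed, simply connected manifold.
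\end{prop}

Let $e\ge3$ be odd and let $(\wedge V,d)$ be minimal with $V^{<e}=0$. Then $dV^e=0$ for degree reasons. The \emph{Gottlieb space}
\[
G(\wedge V,d)\In (V^e)^*
\]
consists of the restrictions to $V^e$ of those derivations $\theta$ of degree $-e$ which satisfy $d\theta+\theta d=0$. This condition is a finite system of linear equations. Hence the dimension of the Gottlieb space does not change when scalars are extended from $\Q$ to $\C$. The next lemma is a special case of results of Oprea \cite{Op}.

\begin{lem}\label{L:split}
If $G(\wedge V,d)$ has dimension at least $m$, then
\[
(\wedge V,d)\cong(\wedge(x_1,\dots,x_m),0)\ox(\wedge V',d'),
\]
where $\deg x_i=e$ and $(\wedge V',d')$ is minimal.
\end{lem}

\begin{proof}
Assume $m\ge1$, and choose $\theta$ as above and $x\in V^e$ with $\theta(x)=1$. Write $\bar a$ for the class of $a$ in the minimal algebra $\wedge V/(x)$. Since $x^2=0$, $dx=0$ and $d\theta=-\theta d$, the formula
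\[
a\longmapsto 1\ox\bar a+x\ox\overline{\theta(a)}
\]
defines a morphism of differential algebras $\wedge V\to\wedge(x)\ox\wedge V/(x)$. It is bijective on indecomposables and is thus an isomorphism. Derivations which vanish on $x$ descend to $\wedge V/(x)$, so the Gottlieb space of the quotient has dimension at least $m-1$. The lemma follows by induction.
\end{proof}

\subsection{Torus actions}

\begin{defn}
A \emph{torus model of rank $r$} is a minimal Sullivan algebra $(S\ox\wedge V,D)$, where $S$ is a polynomial ring on generators $t_1,\dots,t_r$ of degree two and $V=V^{\ge3}$. Necessarily $Dt_i=0$. The \emph{fibre} $(\wedge V,d)$ is the minimal algebra obtained by setting all $t_i$ equal to zero.
\end{defn}

\begin{lem}\label{L:model}
Let $M$ and $P$ be as in Theorem \ref{T:A}, and suppose that $T^k$ acts almost freely on $M$. Then there is an elliptic torus model over $\Q$ of rank $k+b_2(M)$ whose fibre is the minimal model of $P$.
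\end{lem}

\begin{proof}
Let $(\wedge V_M,d)$ be the minimal model of $M$. The Borel construction has a model $(\Q[t_1,\dots,t_k]\ox\wedge V_M,D)$ which reduces to $(\wedge V_M,d)$ modulo the $t_i$. It is minimal because $V_M^1=0$, and it is elliptic because the action is almost free \cite[Lemma 2.2]{GKR}. Put $S=\Q[t_1,\dots,t_k]\ox\wedge V_M^2$. The Euler classes of $P\to M$ form a basis of $H^2(M;\Q)=V_M^2$, so the fibre $\wedge V_M/(V_M^2)$ is the minimal model of $P$.
\end{proof}

\subsection{Ranks of multilinear forms}

Let $\omega$ be a $j$-linear form, $j\ge2$, on a finite-dimensional complex vector space $E$. Its \emph{partition rank} is the least number of summands needed to write $\omega$ as a sum of products of two multilinear forms in complementary, non-empty sets of the arguments. Its \emph{geometric rank} is the codimension in $E^{j-1}$ of the algebraic set
\[
\ker\omega=\{(\xi_1,\dots,\xi_{j-1})\mid \omega(\xi_1,\dots,\xi_{j-1},\,\cdot\,)=0\}.
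\]
The following bound goes back, with a different constant, to Schmidt \cite{Sch}.

\begin{thm}[{\cite[Cor.\ 3]{CM}}]\label{T:CM}
The partition rank of $\omega$ is at most $2^{j-1}-1$ times its geometric rank.
\end{thm}

If $\omega$ is alternating and has partition rank $s$, then antisymmetrising a decomposition expresses $\omega$ as a sum of at most $s$ wedge products of alternating forms of positive degree.

\section{Actions of bounded defect}\label{S:small}

From now on, $e\ge3$ is an odd integer. Consider a torus model with $V^{<e}=0$, and write
\[
V=X\oplus W,\qquad X=V^e,\qquad W=V^{>e}.
\]
Every decomposable element of degree $e+1$ lies in $S$. Hence $DX\In S$.

\begin{defn}\label{D:small}
Such a torus model is \emph{$(e,\delta)$-small} if
\begin{enumerate}
\item $\dim W\le\delta$ and $W$ is concentrated in degrees at most $e+2\delta$; and
\item the ideal of $S$ generated by $DX$ has height at least $\dim X-\delta$.
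\end{enumerate}
\end{defn}

No bound is imposed on $\dim X$ or on the rank. Both conditions are preserved under extension of scalars.

\begin{lem}\label{L:count}
Let $(S\ox\wedge V,D)$ be an elliptic torus model of rank $r$ with $V^{<e}=0$, whose fibre is elliptic of formal dimension $n$. Then $er\le n$. If $n-er\le\delta$, then the model is $(e,\delta)$-small.
\end{lem}

\begin{proof}
Let $2a_1\ge\dots\ge2a_q$ and $2b_1-1\ge\dots\ge2b_p-1$ be the degrees of the even and odd generators in $V$. Proposition \ref{P:elliptic}, applied to $S\ox\wedge V$, gives $p\ge q+r$ and $b_j\ge2a_j\ge e+1$ for $j\le q$. Applied to the fibre, it gives
\begin{equation}\label{E:count}
n-er=\sum_{j\le q}2(b_j-a_j)+\sum_{i>q}(2b_i-1-e)+e\,(p-q-r).
\end{equation}
Every term on the right is non-negative, so $er\le n$.

Suppose that $n-er\le\delta$. An index $j\le q$ accounts for two generators of $W$ and contributes $2(b_j-a_j)\ge b_j\ge 4$ to \eqref{E:count}. In particular, both generators have degree at most $2\delta$. Every other generator of $W$ contributes its degree minus $e$, which is at least two. This proves condition (1).

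Finally, put $h=\dim X$. By Proposition \ref{P:elliptic}(1), $DX$ and $p-h$ further homogeneous polynomials generate an ideal of height $r+q$ in $S\ox\wedge V^{\mathrm{even}}$. By Krull's theorem, the ideal generated by $DX$ has height at least
\[
r+q-(p-h)=h-(p-q-r)\ge h-\delta. \qedhere
\]
\end{proof}

\section{Forms with decomposable differential}\label{S:strength}

Fix an $(e,\delta)$-small torus model over $\C$. The subalgebra $K=S\ox\wedge X$ is closed under $D$ and is the Koszul complex of the polynomials $DX$. It is bigraded by
\[
K_{a,j}=S_a\ox\wedge^jX,
\]
where $S_a$ is the space of homogeneous polynomials of polynomial degree $a$ and $\wedge^jX$ is the $j$-th exterior power. Elements of $K_{a,j}$ have degree $2a+ej$, and
\[
D(K_{a,j})\In K_{a+(e+1)/2,\;j-1}.
\]
Elements of $K_{0,j}$ will be regarded as alternating $j$-forms on $X^*$. For $\xi\in X^*$, the derivation of $\wedge X$ extending $\xi$ is the contraction $\iota_\xi$.

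The following proposition is the only place where the height condition in Definition \ref{D:small} is used.

\begin{prop}\label{P:strength}
Let $\omega\in K_{0,j}$, $j\ge2$, and suppose that
\begin{equation}\label{E:dec}
D\omega=\sum_{\nu=1}^s\alpha_\nu\beta_\nu,
\end{equation}
where the $\alpha_\nu,\beta_\nu\in K$ are bihomogeneous of positive degree. Then $\omega$ is a sum of at most $2^{j-1}(\delta+s+2^{j-1}s)$ products of two homogeneous elements of $\wedge X$ of positive degree.
\end{prop}

\begin{proof}
After discarding terms, it may be assumed that each product in \eqref{E:dec} has the bidegree of $D\omega$. Let $r$ be the rank of the model and put $h=\dim X$. Define a polynomial map
\[
f:\C^r\to X^*,\qquad f(p)(x)=(Dx)(p).
\]
By Definition \ref{D:small}, $f^{-1}(0)$ has dimension at most $r-h+\delta$. The components of $f$ are homogeneous of one positive degree. Upper semicontinuity of fibre dimension, applied at the origin, therefore gives the same bound for every fibre of $f$.

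From each product in \eqref{E:dec} which has a factor in $S$, select one such factor. Let $Z\In\C^r$ be the common zero set of the selected polynomials. It contains the origin and is defined by at most $s$ equations, so $\dim Z\ge r-s$. Consequently, the constructible set $f(Z)$ satisfies
\begin{equation}\label{E:image}
\dim f(Z)\ge h-\delta-s.
\end{equation}

Evaluation at a point $p\in\C^r$ is an algebra homomorphism $K\to\wedge X$ which sends $D\omega$ to $\iota_{f(p)}\omega$. If $p\in Z$, it annihilates every product in \eqref{E:dec} with a factor in $S$. Hence, for each $\xi_1\in f(Z)$, the form $\iota_{\xi_1}\omega$ is a sum of at most $s$ products $\alpha\wedge\beta$ of alternating forms of positive degree. When $j=2$, this means that $\iota_{\xi_1}\omega=0$.

Now contract such a product $\alpha\wedge\beta$, of degree $j-1$, with $j-2$ further vectors $\xi_2,\dots,\xi_{j-1}$. In each term of the resulting $1$-form, either $\alpha$ or $\beta$ has been evaluated completely on a non-empty subset of these vectors. There are at most $2^{j-1}$ such scalar evaluations, and each is a homogeneous polynomial of positive degree in $(\xi_2,\dots,\xi_{j-1})$. It follows that the fibre of $\ker\omega$ over $\xi_1\in f(Z)$ has codimension at most $2^{j-1}s$ in $(X^*)^{j-2}$. Together with \eqref{E:image}, this yields
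\[
\codim\ker\omega\le\delta+s+2^{j-1}s.
\]
The proposition now follows from Theorem \ref{T:CM} and the remark after it.
\end{proof}

Proposition \ref{P:strength} does not say that $\omega$ involves only a few elements of $X$, since the factors it produces are uncontrolled. This difficulty is dealt with in the next section.

\section{A uniform bound on the twisting}\label{S:limit}

\begin{thm}\label{T:uniform}
There is a constant $C_0(e,\delta)$ such that, for every $(e,\delta)$-small torus model over $\Q$ or $\C$, the Gottlieb space of the fibre has codimension at most $C_0(e,\delta)$ in $X^*$.
\end{thm}

The proof requires the graded-commutative version of the polynomiality criterion of Erman, Sam and Snowden \cite[\S2.1]{ESS}. Their argument applies with little change and is included for the reader's convenience. For a connected graded algebra $A$, write $QA=A^+/(A^+)^2$ for the space of indecomposables.

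\begin{lem}\label{L:free}
Let $A$ be a connected commutative graded algebra over a field of characteristic zero, not necessarily of finite type. Suppose that, for each non-zero homogeneous $a\in A^+$, there is a homogeneous derivation $\partial$ of negative degree with $\partial a\ne0$. Then any set $\mathcal E$ of homogeneous elements which maps to a basis of $QA$ generates $A$ freely.
\end{lem}

\begin{proof}
The map $\wedge(\mathcal E)\to A$ is surjective, by induction on the degree. Suppose that it is not injective. Then there are a degree $g$, an element $z\in\mathcal E$ of degree $g$, and a set $\mathcal E'$ with
\[
\mathcal E^{<g}\In\mathcal E'\In\mathcal E^{\le g}\setminus\{z\},
\]
such that $\mathcal E'$ freely generates a subalgebra $A'$, while $\mathcal E'\cup\{z\}$ satisfies a non-trivial relation. Since $A'$ contains all elements of degree less than $g$, each derivation $\partial$ of negative degree preserves $A'$ and satisfies $\partial z\in A'$.

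Choose a homogeneous relation $\sum_{i=0}^ka_iz^i=0$ of least degree, with $a_i\in A'$ and $a_k\ne0$. Here $k\ge1$, and $k=1$ if $g$ is odd. Applying $\partial$ gives a relation of smaller degree, all of whose coefficients must vanish. The leading coefficient is $\partial a_k$. As $\partial$ is arbitrary, $a_k$ is a scalar, and it may be assumed that $a_k=1$.

If $k=1$, then $z\in A'$. If $k\ge2$, the next coefficient is $\partial(kz+a_{k-1})$, so $kz+a_{k-1}=0$ and again $z\in A'$. This contradicts the linear independence of $\mathcal E$ in $QA$.
\end{proof}

Suppose now that Theorem \ref{T:uniform} fails. After extending scalars, there is then a sequence of $(e,\delta)$-small torus models
\[
(K_i\ox\wedge W,D_i),\qquad K_i=S_i\ox\wedge X_i,\qquad i\in\N,
\]
over $\C$ for which the codimension of the Gottlieb space of the fibre tends to infinity. The graded vector space $W$ has been taken to be independent of $i$. This is permissible because only finitely many isomorphism types of $W$ can occur.

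Fix a non-principal ultrafilter on $\N$. A statement holds for \emph{almost all} $i$ if it holds on a set belonging to the ultrafilter. Let $\bK_{a,j}$ be the ultraproduct of the spaces $(K_i)_{a,j}$, that is, the space of sequences modulo equality for almost all $i$. Then
\[
\bK=\bigoplus_{a,j}\bK_{a,j}
\]
is a bigraded, commutative differential algebra over the field $\bC=\bK_{0,0}$, which has characteristic zero. Write $\bD$ for its differential and put $\bX=\bK_{0,1}$. Each degree contains only finitely many bidegrees and $W$ is finite dimensional. Hence the degreewise ultraproduct of the whole models is an algebra $(\bK\ox\wedge W,\bD)$.

Let
\[
\pi:\bK\to\bigoplus_j\bK_{0,j}
\]
be the projection, which corresponds to passing to the fibre. Its target is, in general, much larger than the subalgebra generated by $\bX$. For instance, it contains sequences of $2$-forms of unbounded rank. The next lemma shows that such elements can be avoided.

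\begin{lem}\label{L:section}
There is a quasi-isomorphism $\sigma:(A,D_A)\to(\bK,\bD)$ of commutative differential graded algebras over $\bC$ such that $\pi\sigma(A)$ lies in the subalgebra generated by $\bX$.
\end{lem}

\begin{proof}
Each non-zero homogeneous element of $K_i^+$ has a non-zero partial derivative with respect to some generator of $K_i$. These derivatives have degree $-2$ or $-e$, and a sequence of derivations of one fixed degree defines a derivation of $\bK$. Thus Lemma \ref{L:free} applies to $\bK$.

The differential induces a linear map on $Q\bK$. It is claimed that this map is injective on $(Q\bK)_{0,j}$ for each $j\ge2$. Indeed, let $\omega=(\omega_i)\in\bK_{0,j}$ and suppose that $\bD\omega$ is a sum of $s$ products of bihomogeneous elements of positive degree. Then the same holds for $D_i\omega_i$, with the same $s$, for almost all $i$. By Proposition \ref{P:strength}, $\omega_i$ is a sum of a bounded number of products of forms of positive degree. The degrees of the factors can be arranged to be the same for almost all $i$. Hence $\omega\in(\bK^+)^2$, as claimed.

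Choose a bigraded subspace $U_0\In\bK$ which maps isomorphically onto $\bigoplus_{j\ge2}(Q\bK)_{0,j}$. The space $\bD U_0$ lies in positive first degree. By the claim, $\bD$ is injective on $U_0$ and $U_0\oplus\bD U_0$ injects into $Q\bK$. Choose a bigraded subspace $U\In\bK$ lifting a complement. Then Lemma \ref{L:free} gives
\[
\bK=E\ox\wedge U,\qquad E=\wedge(U_0\oplus\bD U_0).
\]
By construction,
\begin{equation}\label{E:U}
U_{0,j}=0\quad\text{for all } j\ne1.
\end{equation}

The differential algebra $E$ is contractible. Since $\bD$ lowers the second degree, the differential of an element of $U$ involves only $E$ and elements of $U$ of smaller second degree. Thus $\bK$ is a semifree $E$-module. It follows \cite[\S6]{FHT} that the projection
\[
\rho:\bK\to A:=\bK\ox_E\bC=\wedge U
\]
is a surjective quasi-isomorphism. It preserves the bigrading.

A multiplicative section $\sigma$ of $\rho$, preserving both the bigrading and the differential, is now constructed on a bihomogeneous basis of $U$ by induction on the second degree. For a basis element $u$, the element $\sigma(D_Au)$ has already been defined, and $\bD u-\sigma(D_Au)$ is a cocycle in the acyclic ideal $\ker\rho$. Write it as $\bD v$, where $v\in\ker\rho$ has the same bidegree as $u$, and set $\sigma(u)=u-v$.

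As $\rho\sigma=\id$, the map $\sigma$ is a quasi-isomorphism. Generators of positive first degree are annihilated by $\pi\sigma$. By \eqref{E:U}, all other generators are mapped into $\bX$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:uniform}]
Continue with the sequence above. Let $w_1,\dots,w_s$ be a homogeneous basis of $W$, ordered by increasing degree, and put $W_k=\operatorname{span}\{w_1,\dots,w_k\}$. Since the models are minimal, $\bD w_k\in\bK\ox\wedge W_{k-1}$.

The map $\sigma=\sigma_0$ of Lemma \ref{L:section} extends inductively to quasi-isomorphisms
\[
\sigma_k:(A\ox\wedge W_k,D_A)\to(\bK\ox\wedge W_k,\bD).
\]
Indeed, given $\sigma_{k-1}$, the cocycle $\bD w_k$ can be written as
\[
\bD w_k=\sigma_{k-1}(z_k)+\bD b_k,
\]
with $z_k\in A\ox\wedge W_{k-1}$ a cocycle and $b_k\in\bK\ox\wedge W_{k-1}$. Define $D_Aw_k=z_k$ and $\sigma_k(w_k)=w_k-b_k$. Filtering by powers of $w_k$ shows that $\sigma_k$ is again a quasi-isomorphism.

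Let $\vphi$ be the $\bK$-algebra automorphism of $\bK\ox\wedge W$ given by $\vphi(w_k)=w_k-b_k$. Then $\sigma_s=\vphi\circ(\sigma\ox\id)$, and therefore
\begin{equation}\label{E:conj}
\vphi^{-1}\bD\vphi(w_k)=(\sigma\ox\id)(z_k),\qquad k=1,\dots,s.
\end{equation}
Apply $\pi\ox\id$ to these equations. By Lemma \ref{L:section}, each right-hand side becomes a polynomial in elements of $\bX$ and $W$, with coefficients in $\bC$. Only finitely many elements $x^1,\dots,x^c\in\bX$ occur in these $s$ polynomials.

Choose representing sequences for the $b_k$, the $x^\mu$ and the coefficients. The finitely many resulting identities hold for almost all $i$. For such an $i$, let $(\wedge X_i\ox\wedge W,d_i)$ be the fibre of the $i$-th model. The representatives of the $b_k$ define an automorphism $\vphi_i$ of $\wedge X_i\ox\wedge W$ which fixes $X_i$. By \eqref{E:conj}, the differential $d_i'=\vphi_i^{-1}d_i\vphi_i$ satisfies
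\[
d_i'(X_i)=0,\qquad d_i'(W)\In\wedge\bigl(\operatorname{span}\{x_i^1,\dots,x_i^c\}\bigr)\ox\wedge W .
\]

If $\xi\in X_i^*$ vanishes on $x_i^1,\dots,x_i^c$, then $\iota_\xi$, extended by zero on $W$, anticommutes with $d_i'$. Hence $\vphi_i\iota_\xi\vphi_i^{-1}$ anticommutes with $d_i$ and restricts to $\xi$ on $X_i$. The Gottlieb space of the $i$-th fibre thus has codimension at most $c$ for almost all $i$, and so for infinitely many $i$. This contradicts the choice of the sequence.
\end{proof}

\section{The splitting theorems}\label{S:proofs}

\begin{prop}\label{P:main}
Let $P^n$ be a smooth, closed, simply connected, rationally elliptic manifold with $\pi_i(P)\ox\Q=0$ for $i<e$. Suppose that its minimal model is the fibre of an elliptic torus model of rank $r$. Then $er\le n$. If $n-er\le\delta$, then $P\simeq_\Q N\x\prod_{i=1}^m\sph^e$, where $N$ is a smooth, closed, rationally elliptic manifold with
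\[
\dim N\le C(e,\delta):=e\,C_0(e,\delta)+\delta(e+2\delta)+e.
\]
\end{prop}

\begin{proof}
By Lemma \ref{L:count}, $er\le n$, and the torus model is $(e,\delta)$-small when $n-er\le\delta$. Theorem \ref{T:uniform} and Lemma \ref{L:split} then show that the minimal model of $P$ is isomorphic to
\[
(\wedge(x_1,\dots,x_m),0)\ox(\wedge V',d'),\qquad\deg x_i=e.
\]
Here $V'$ has at most $C_0(e,\delta)$ generators of degree $e$, and at most $\delta$ others, each of degree at most $e+2\delta$. The factor $(\wedge V',d')$ is elliptic by the K\"unneth formula. By Proposition \ref{P:elliptic}, its formal dimension is at most $C(e,\delta)-e$.

If $m=0$, take $N=P$. Otherwise, by absorbing one of the $x_i$ into $V'$ if necessary, it can be arranged that this formal dimension is not divisible by four. Proposition \ref{P:realise} then provides $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
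Here $b_2(M)=0$, so $P=M$. The result follows from Lemma \ref{L:model} and Proposition \ref{P:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
In both cases there is a subtorus $T^r\In T^k$ which acts almost freely and satisfies $n-3r\le2\delta$. In case (1), take $T^k$ itself. In case (2), argue as in \cite[\S3]{GKR}. If $s$ is the largest dimension of an isotropy group, then effectiveness of the slice representation gives $2s\le n-k+s$, that is, $s\le n-k$. There are only finitely many isotropy groups, so a generic subtorus of rank $r=k-s\ge 2k-n$ acts almost freely. Thus $n-3r\le 4n-6k\le2\delta$.

Put $b=b_2(M)$. The manifold $P$ is rationally elliptic, has dimension $n+b$ and satisfies $\pi_2(P)\ox\Q=0$. By Lemma \ref{L:model}, its minimal model is the fibre of an elliptic torus model of rank $r+b$. Proposition \ref{P:main}, with $e=3$, gives
\[
0\le(n+b)-3(r+b)\le 2\delta-2b.
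\]
Hence $b\le\delta$, and the same proposition yields the splitting with $C(\delta)=C(3,2\delta)$.
\end{proof}

\section{Manifolds without spherical factors}\label{S:examples}

The examples in Theorem \ref{T:C} exploit the fact that an exterior algebra on $O(l)$ generators contains $2^l$ pairs of monomials whose products vanish except within a pair. These are cross-intersecting set pairs in the sense of Bollob\'as \cite{Bo}.

\begin{proof}[Proof of Theorem \ref{T:C}]
Take $4l$ generators $u_{j1},u_{j2},u_{j3},u_{j4}$, $1\le j\le l$, of degree three, and put
\[
\alpha_{j0}=u_{j1},\qquad \beta_{j0}=u_{j2}u_{j3},\qquad
\alpha_{j1}=u_{j2},\qquad \beta_{j1}=u_{j1}u_{j4}.
\]
For $\ve\in\{0,1\}^l$, define
\[
\alpha_\ve=\prod_{j=1}^l\alpha_{j\ve_j},\qquad
\beta_\ve=\prod_{j=1}^l\beta_{j\ve_j},\qquad
\gamma_\ve=\beta_\ve\alpha_\ve .
\]
Since $\beta_{j0}\alpha_{j1}=\beta_{j1}\alpha_{j0}=0$, one has
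\begin{equation}\label{E:pairs}
\beta_\ve\alpha_{\ve'}=0\quad\text{whenever }\ve\ne\ve'.
\end{equation}
Up to sign, the $\gamma_\ve$ are distinct non-zero monomials, and each of the generators $u_{ji}$ occurs in one of them.

Add generators $t_\ve$ of degree two and $x_\ve$ of degree three, for $\ve\in\{0,1\}^l$, together with generators $y$ and $z$ of the odd degrees $6l+1$ and $9l+2$. Set $Dt_\ve=Du_{ji}=0$ and
\[
Dx_\ve=t_\ve^2,\qquad
Dy=\sum_\ve t_\ve\beta_\ve,\qquad
Dz=y\sum_\ve t_\ve\alpha_\ve-\sum_\ve x_\ve\gamma_\ve .
\]
By \eqref{E:pairs}, $D^2z=\sum_{\ve,\ve'}t_\ve t_{\ve'}\beta_\ve\alpha_{\ve'}-\sum_\ve t_\ve^2\gamma_\ve=0$. This therefore defines a torus model of rank $r=2^l$.

By Proposition \ref{P:elliptic}, the model is elliptic, of formal dimension $2r+27l+3$. This number is congruent to $2$ modulo $4$. By Proposition \ref{P:realise}, the model is that of a smooth, closed, simply connected manifold $B$. Let $M\to B$ be the principal $T^r$-bundle whose Euler classes form a basis of $H^2(B;\Z)$. Then $M$ is simply connected, has dimension $3r+27l+3$ and carries a free $T^r$ action. Its minimal model is the fibre of the torus model, in which every generator is closed except for $z$, and
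\[
dz=-\sum_\ve x_\ve\gamma_\ve .
\]
In particular, $M$ is rationally elliptic and $b_2(M)=0$.

A factor $\sph^3$ would give a non-zero element of the Gottlieb space, so it suffices to show that this space is trivial. Let $\theta$ be a derivation of degree $-3$ with $d\theta+\theta d=0$, and let $\xi$ be its restriction to the generators of degree three. For degree reasons, $\theta(z)$ does not involve $z$ and is therefore closed. Hence $\theta(dz)=0$, that is,
\[
\sum_\ve\xi(x_\ve)\,\gamma_\ve-\sum_\ve x_\ve\,\iota_\xi\gamma_\ve=0.
\]
The terms free of the $x_\ve$ give $\xi(x_\ve)=0$ for all $\ve$. The remaining terms give $\iota_\xi\gamma_\ve=0$ for all $\ve$, so $\xi$ also vanishes on every $u_{ji}$. Thus $\xi=0$.

The action on $M$ has defect $27l+3$. Consequently, $C(\delta)\ge\dim M>3\cdot2^l$ whenever $\delta\ge27l+3$.
\end{proof}

\begin{rem}\label{R:equiv}
It is asked in \cite[\S4]{GKR} whether almost-free actions of maximal rank can be classified up to equivariant rational homotopy equivalence. In dimension $n=3k$, equation \eqref{E:count} shows that the model of the Borel construction is the Koszul complex of a regular sequence of $k$ quadrics $f_1,\dots,f_k\in\Q[t_1,\dots,t_k]$. This complex is formal, and restriction to the cohomology of $M$ vanishes in positive degrees. Hence the equivariant type, in the sense of \cite[Def.\ 2.3]{GKR}, determines and is determined by the graded algebra $\Q[t_1,\dots,t_k]/(f_1,\dots,f_k)$.

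For odd $k$, every such algebra arises from a smooth, free action, by the realisation argument used above. If $k\ge3$, a general $k$-dimensional space of quadrics contains no square of a linear form, because $2(k-1)<\binom{k+1}{2}-1$. The corresponding action does not split off a Hopf action on $\sph^3$, even rationally. The product decomposition in Theorem \ref{T:A} is therefore not equivariant in general, already in defect zero.
\end{rem}

\end{document}
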